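\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{algo}[theo]{Algorithm}

\newcommand{\SP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\SpDC}{SpDC}
\DeclareMathOperator{\ndf}{ndf}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Symplectic Dellac configurations and signed words]
{Counting the symplectic Dellac configurations with signed words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigeni proved that the symplectic Dellac configurations of Fang and Fourier
are counted by the sequence $(r_n)_{n\geq 0}=(1,2,10,98,1594,\hdots)$ of
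Randrianarivony and Zeng, by means of a weight-preserving surjection from a
family of tableaux to the surjective pistols. We give a short, self-contained
proof of his theorem. The tableaux are encoded by sequences of pairs of signed
integers, and the surjection is a composition of $n$ elementary maps whose
fibers have one or two elements. The same encoding also gives the enumeration
directly from the recurrence that defines $r_n$.
\end{abstract}

\maketitle

\section*{Notations}

We write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$, and
$\pm[a,b]$ for the set of integers $x$ with $a\leq |x|\leq b$. We abbreviate
$[1,n]$ to $[n]$, and $\#S$ is the number of elements of $S$. The box $(j,i)$
of a tableau lies in column $j$, counted from the left, and in row $i$, counted
from the bottom.

\section{Introduction}

A \emph{Dellac configuration} of size $N$~\cite{Dellac} is a placement of dots
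in a tableau with $N$ columns and $2N$ rows, one dot per row and two per
column, that only uses boxes $(j,i)$ with $j\leq i\leq j+N$.
Feigin~\cite{Feigin} showed that their number is the Euler characteristic of
the degenerate flag variety. For the symplectic degenerate flag variety, Fang
and Fourier~\cite{FF} showed that the same part is played by the following
objects.

\begin{defi}[\cite{FF}]
A Dellac configuration of size $2n$ is \emph{symplectic} if it is invariant
under the half-turn $(j,i)\mapsto(2n+1-j,4n+1-i)$. These configurations form
the set $\SpDC_{2n}$.
\end{defi}

Following Randrianarivony and Zeng~\cite{RZ}, put $r_n=D_n(1)/2^n$, where
$D_0(x)=1$ and
\begin{equation}
\label{eq:D}
D_{n+1}(x)=(x+1)(x+2)D_n(x+2)-x(x+1)D_n(x).
\end{equation}

\begin{conj}[Cerulli Irelli and Feigin; Fang and Fourier~\cite{FF}]
\label{conj}
We have $\#\SpDC_{2n}=r_n$ for every $n\geq 1$.
\end{conj}

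Bigeni~\cite{Bigeni} settled this conjecture by comparing two weighted sets.
The first is the set $\SP_n$ of \emph{surjective pistols}, that is, of
surjections $f:[2n]\to\{2,4,\hdots,2n\}$ with $f(j)\geq j$ for every $j$. An
even integer $2i<2n$ is a \emph{doubled fixed point} of $f$ if $f(2i)=2i$ and
$f(j)=2i$ for some $j<2i$. Let $\ndf(f)$ be $n$ minus the number of doubled
fixed points of $f$. By~\cite{RZ},
\begin{equation}
\label{eq:RZ}
r_n=\sum_{f\in\SP_n}2^{\ndf(f)}.
\end{equation}
The second set is obtained by folding the configurations.

\begin{defi}[\cite{Bigeni}]
The set $\T_n$ consists of the placements of dots in a tableau with $n$ columns
and $2n$ rows, one dot per row and two per column, that only use boxes $(j,i)$
with $j\leq i$. A dot in the box $(j,i)$ is \emph{free} if $i\geq 2n+1-j$, and
$\fr(T)$ counts the free dots of $T\in\T_n$.
\end{defi}

\begin{prop}[\cite{Bigeni}]
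\label{prop:fold}
For $n\geq 1$, we have $\#\SpDC_{2n}=\sum_{T\in\T_n}2^{\fr(T)}$.
\end{prop}

\begin{proof}
The half-turn preserves the band $j\leq i\leq j+2n$. So an element of
$\SpDC_{2n}$ amounts to its lower half: one dot in each row $i\in[2n]$, in a
column $c\leq i$, such that the columns $j$ and $2n+1-j$ together hold two dots
for every $j\in[n]$. Moving each dot from its column $c$ to the column
$\min(c,2n+1-c)$ gives an element $T$ of $\T_n$. To unfold $T$, each dot
$(j,i)$ either stays in place or goes to $(2n+1-j,i)$, and the second option is
allowed exactly when the dot is free.
\end{proof}

Together with Formula~(\ref{eq:RZ}) and Proposition~\ref{prop:fold}, the main
theorem of~\cite{Bigeni} implies Conjecture~\ref{conj}. It reads as follows.

\begin{theo}[Bigeni]
\label{theo:main}
For every $n\geq 1$, there is a surjection $\varphi:\T_n\to\SP_n$ such that
every $f\in\SP_n$ satisfies
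\begin{equation}
\label{eq:main}
\sum_{T\in\varphi^{-1}(f)}2^{\fr(T)}=2^{\ndf(f)}.
\end{equation}
\end{theo}

The original proof follows paths through a tableau to give each dot three
labels, builds a right inverse of $\varphi$ by an insertion algorithm, and
generates the fibers with two further algorithms. Bigeni and Feigin~\cite{BF}
later gave another proof of Conjecture~\ref{conj}, through statistics that are
also defined by paths. We prove Theorem~\ref{theo:main} with an explicit map,
which we do not claim to be Bigeni's. It is a composition of $n$
weight-preserving steps, so its fibers never have to be described globally.

Several ingredients come from earlier work. The pairing of the rows in
Section~\ref{sec:words}, and the idea of renaming the empty rows before reading
a column, are those of~\cite{Bigeni}. There the renaming is computed by paths;
we only need it to fix certain rows. A similar renaming is used
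in~\cite{Bigeni2} to reach Hetyei's model~\cite{Hetyei} of the normalized
median Genocchi numbers, of which our words are a signed analogue. The line
$(k,k)$ of the table in Algorithm~\ref{algo} has a counterpart in the rule
of~\cite{Bigeni} for the label $\alpha_0^e$. Finally, the use of extra letters
in Section~\ref{sec:direct} is the classical way of relating pistols to the
Gandhi polynomials, which goes back to Dumont (see~\cite{Dumont}). No result of
these papers is used in our proofs.

In Section~\ref{sec:words}, we encode the tableaux by signed words. In
Section~\ref{sec:map}, we turn a signed word into a pistol, one entry at a
time. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:direct}, which can be read right after
Section~\ref{sec:words}, proves Conjecture~\ref{conj} without pistols and
without Formula~(\ref{eq:RZ}).

\section{From the tableaux to the signed words}
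\label{sec:words}

\begin{defi}
A \emph{signed word} of size $n$ is a sequence $A=(A_1,\hdots,A_n)$ in which
$A_j$ is a two-element subset of $\pm[j,n]$. An integer \emph{occurs} in $A$ if
it belongs to some $A_j$. Let $\W_n$ be the set of signed words in which all of
$1,2,\hdots,n$ occur. For $A\in\W_n$, let $m(A)$ be the number of $i\in[n]$
such that $-i$ does not occur in $A$.
\end{defi}

Note that $i$ and $-i$ can only occur in $A_1,\hdots,A_i$, and that
$A_n=\{n,-n\}$.

\begin{prop}
\label{prop:code}
There is a bijection $\psi:\T_n\to\W_n$ such that $\fr(T)=1+m(\psi(T))$ for all
$T\in\T_n$.
\end{prop}

\begin{proof}
Give the $2n$ rows, from bottom to top, the names
$$1,\ 2,\ \hdots,\ n,\ -(n-1),\ \hdots,\ -2,\ -1,\ -n.$$
An arbitrary placement of one dot per row and two per column is a sequence
$(B_1,\hdots,B_n)$ of two-element sets that partition $\pm[n]$, where $B_j$
lists the rows used by column $j$. It belongs to $\T_n$ if and only if
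$i\in B_1\cup\dots\cup B_i$ for all $i\in[n]$. The dots of the positive rows
are never free, and the dot of the row $-n$ always is. For $i<n$, the row $-i$
is the $(2n-i)$-th from the bottom, so its dot is free if and only if
$-i\notin B_1\cup\dots\cup B_i$.

The set $U_j=\pm[n]\setminus(B_1\cup\dots\cup B_{j-1})$ has $2(n-j+1)$
elements, and so does $\pm[j,n]$. Let $\lambda_j:U_j\to\pm[j,n]$ be the
bijection that fixes the elements common to both sets and is increasing on the
remaining ones. Put $A_j=\lambda_j(B_j)$. The map $\lambda_j$ depends only on
$B_1,\hdots,B_{j-1}$, and $B_j$ can be any two-element subset of $U_j$. Hence
$(B_j)_j\mapsto A=(A_j)_j$ is a bijection from all the placements to all the
signed words.

Let $x\in\{i,-i\}$ and $j\leq i$. If $x$ lies in none of $B_1,\hdots,B_{j-1}$,
then $\lambda_j(x)=x$, so $x\in A_j$ if and only if $x\in B_j$. Applying this
to $j=1,2,\hdots,i$, and stopping if $x$ is met, we obtain
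$$x\in B_1\cup\dots\cup B_i\iff x\text{ occurs in }A.$$
For $x=i$, this shows that the bijection restricts to a bijection
$\psi:\T_n\to\W_n$. For $x=-i$, it shows that the free dots below the top row
are counted by $m(A)$, since $-n$ always occurs.
\end{proof}

For example, the tableau $T$ of Figure~\ref{fig} has
$(B_j)_j=(\{1,2\},\{-1,-3\},$ $\{3,-4\},\{-2,4\})$. Here $\lambda_2(-1)=2$ and
$\lambda_4(-2)=-4$, so
$$\psi(T)=(\{1,2\},\{2,-3\},\{3,-4\},\{4,-4\}).$$
The integers $-1$ and $-2$ do not occur, in agreement with $\fr(T)=3$.

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[scale=0.45]
\draw (0,0) grid (4,8);
\draw (0,0) -- (4,4);
\draw[dashed] (0,8) -- (4,4);
\foreach \y/\r in {1/1,2/2,3/3,4/4,5/-3,6/-2,7/-1,8/-4}
  \node[left,scale=0.8] at (0,\y-0.5) {$\r$};
\foreach \x/\y in {1/1,1/2,3/3,4/4,2/5} \fill (\x-0.5,\y-0.5) circle (0.2);
\foreach \x/\y in {4/6,2/7,3/8} \node[scale=0.7] at (\x-0.5,\y-0.5) {$\bigstar$};
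\node at (2,-0.8) {$T$};
\begin{scope}[xshift=8cm]
\draw (0,0) grid (4,8);
\draw (0,0) -- (4,4);
\draw[dashed] (0,8) -- (4,4);
\foreach \y/\r in {1/1,2/2,3/3,4/4,5/-3,6/-2,7/-1,8/-4}
  \node[left,scale=0.8] at (0,\y-0.5) {$\r$};
\foreach \x/\y in {1/1,1/2,2/3,4/4,3/5} \fill (\x-0.5,\y-0.5) circle (0.2);
\foreach \x/\y in {4/6,2/7,3/8} \node[scale=0.7] at (\x-0.5,\y-0.5) {$\bigstar$};
\node at (2,-0.8) {$T'$};
\end{scope}
\end{tikzpicture}
\caption{Two elements of $\T_4$, with the names of the rows. The stars are the
free dots.}
\label{fig}
\end{figure}

\section{From the signed words to the surjective pistols}
\label{sec:map}

\subsection{The $j$-words}

We identify $f\in\SP_n$ with the sequence of the ordered pairs
$(f(2i-1)/2,f(2i)/2)\in[i,n]^2$ for $i\in[n]$. Surjectivity means that each of
$1,2,\hdots,n$ occurs as a coordinate. The following objects lie between the
signed words and the pistols.

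\begin{defi}
\label{defi:jwords}
Let $j\in[0,n]$. A \emph{$j$-word} is a sequence $H=(H_1,\hdots,H_n)$ such
that
\begin{itemize}
\item for $i\leq j$, the entry $H_i$ is a two-element subset of $\pm[i,n]$, and
$i$ occurs in $H$;
\item for $i>j$, the entry $H_i$ is an ordered pair in $[i,n]^2$, and $i$ or
$-i$ occurs in $H$.
\end{itemize}
Its \emph{weight} is $w(H)=w_1(H)\cdots w_n(H)$, where $w_i(H)=1$ in the two
cases below, and $w_i(H)=2$ otherwise:
\begin{itemize}
\item $i\leq j$, and $-i$ occurs in $H$;
\item $i>j$, the second coordinate of $H_i$ is $i$, and $H$ has at least one
other occurrence of $i$ or $-i$ (possibly the first coordinate of $H_i$).
\end{itemize}
\end{defi}

The $n$-words are the elements of $\W_n$, with weight $2^{m(A)}$. The $0$-words
are the surjective pistols. For a pistol $f$, we have $w_n(f)=1$, and for $i<n$
we have $w_i(f)=1$ exactly when $2i$ is a doubled fixed point. Hence, by
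Proposition~\ref{prop:code},
\begin{equation}
\label{eq:ends}
2^{\fr(T)}=2\,w(\psi(T))\quad\text{and}\quad 2^{\ndf(f)}=2\,w(f).
\end{equation}

\subsection{A map from the $j$-words to the $(j-1)$-words}

For $j\in[n]$, let $E_j(H)$ be the set of those elements of $\{j,-j\}$ that
occur in $H_1,\hdots,H_{j-1}$.

\begin{algo}
\label{algo}
Let $j\in[n]$ and let $H$ be a $j$-word. We obtain $\varphi_j(H)$ from $H$ as
follows, where $k$ and $l$ stand for elements of $[j+1,n]$ with $k<l$.
\begin{enumerate}[label=\arabic*.]
\item If $E_j(H)$ is empty, then $j\in H_j$. Replace $H_j$ by $(j,j)$, $(j,k)$
or $(k,j)$ according as $H_j$ is $\{j,-j\}$, $\{j,k\}$ or $\{j,-k\}$.

\item Otherwise, let $x=\max E_j(H)$. Every ordered pair in $[j,n]^2$, and
every two-element subset of $\pm[j,n]$, appears exactly once in this table.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c||c|c|c}
\text{pair} & \text{no sign} & d=1 & d=-1\\ \hline
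(j,j) & \{x,-x\} & & \\
(k,j) & \{-x,k\} & & \\ \hline
(j,k) & & \{x,k\} & \{x,-k\}\\
(k,k) & & \{k,-k\} & \{-x,-k\}\\
(k,l) & & \{k,l\} & \{k,-l\}\\
(l,k) & & \{-k,l\} & \{-k,-l\}
\end{array}
$$
Replace $H_j$ by the pair on its line. If moreover $E_j(H)=\{x\}$ and $H_j$ was
found in a column with a sign $d$, then replace $x$ by $d\cdot j$ everywhere in
$H_1,\hdots,H_{j-1}$.
\end{enumerate}
\end{algo}

For example, applying $\varphi_4,\varphi_3,\varphi_2,\varphi_1$ in turn to the
word $\psi(T)$ above gives
$$
\begin{array}{lllll}
\psi(T): & \{1,2\} & \{2,-3\} & \{3,-4\} & \{4,-4\}\\
j=4,\ x=-4: & \{1,2\} & \{2,-3\} & \{3,-4\} & (4,4)\\
j=3,\ x=-3,\ d=-1: & \{1,2\} & \{2,-3\} & (4,4) & (4,4)\\
j=2,\ x=2,\ d=-1: & \{1,-2\} & (2,3) & (4,4) & (4,4)\\
j=1,\ \text{Rule 1}: & (2,1) & (2,3) & (4,4) & (4,4).
\end{array}
$$
The result is the pistol $f=(4,2,4,6,8,8,8,8)$, for which $\ndf(f)=4$. The only
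other tableau that leads to $f$ is the tableau $T'$ of Figure~\ref{fig}, and
$2^{\fr(T)}+2^{\fr(T')}=2^3+2^3=2^4$.

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

\begin{lem}
\label{lem:step}
Let $j\in[n]$. The map $\varphi_j$ sends $j$-words to $(j-1)$-words, and every
$(j-1)$-word $G$ satisfies
$$\sum_{H\in\varphi_j^{-1}(G)}w(H)=w(G).$$
\end{lem}

\begin{proof}
For $i<j$, the algorithm does not touch the occurrences of $i$ and $-i$. For
$i>j$, it leaves $H_i$ unchanged, and it does not change which entries contain
an integer of absolute value $i$. So, for $i\neq j$, it affects neither the
condition on $i$ in Definition~\ref{defi:jwords} nor the factor $w_i$. Also,
$j$ or $-j$ occurs in $\varphi_j(H)$: in the $j$-th entry under Rule~1, and in
an earlier entry under Rule~2. Thus $\varphi_j(H)$ is a $(j-1)$-word.

Now fix $G$. By the same invariance, a sequence $H$ obtained by undoing the
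algorithm on $G$ is a $j$-word if and only if $j$ occurs in it, and it suffices
to show that the numbers $w_j(H)$ for $H\in\varphi_j^{-1}(G)$ add up to
$w_j(G)$. The algorithm preserves the cardinality of $E_j$. There are four
cases.

\begin{enumerate}[label=(\alph*)]
\item \emph{$E_j(G)$ is empty.} Then $G_j$ is $(j,j)$, $(j,k)$ or $(k,j)$, and
Rule~1 gives exactly one preimage $H$. Both $w_j(H)$ and $w_j(G)$ equal $1$ for
the first pair, and $2$ for the other two.

\item \emph{$E_j(G)$ is not empty, and $G_j$ is $(j,j)$ or $(k,j)$.} Then
$w_j(G)=1$. The first $j-1$ entries have not been modified, so they determine
$x$, and the table determines $H_j$. As $x$ occurs in these entries and
$-x\in H_j$, there is exactly one preimage, and it has $w_j(H)=1$.
\end{enumerate}
In the remaining cases, $G_j$ is on one of the last four lines of the table, so
$w_j(G)=2$.
\begin{enumerate}[label=(\alph*),start=3]
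\item \emph{$E_j(G)=\{j,-j\}$.} Again the first $j-1$ entries have not been
modified. There are two preimages, one for each value of $d$, and both have
$w_j(H)=1$.

\item \emph{$E_j(G)$ has one element.} This element is $d\cdot j$, so $d$ is
known, and the algorithm can be undone in exactly two ways, with $x=j$ or with
$x=-j$. If $H_j=\{-x,-k\}$, then $j$ and $-j$ both occur in each of the two
sequences, so there are two preimages, each with $w_j(H)=1$. In the seven other
cells of these lines, $H_j$ does not contain $-x$, so $x$ occurs in $H$ and
$-x$ does not. Then only $x=j$ gives a $j$-word, and it has $w_j(H)=2$.
\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Define
$$\varphi=\varphi_1\circ\varphi_2\circ\dots\circ\varphi_n\circ\psi:
\T_n\to\SP_n.$$
Since $\psi$ is a bijection onto the $n$-words, $n$ applications of
Lemma~\ref{lem:step} give $\sum_{T\in\varphi^{-1}(f)}w(\psi(T))=w(f)$ for every
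$f\in\SP_n$. By Formula~(\ref{eq:ends}), this is Formula~(\ref{eq:main}). Its
right-hand side is positive, so no fiber is empty and $\varphi$ is surjective.
\end{proof}

\section{A direct proof of Conjecture~\ref{conj}}
\label{sec:direct}

For $n,p\geq 0$, let $N_n(p)$ be the number of sequences $(A_1,\hdots,A_n)$,
with $A_j$ a two-element subset of $\pm[j,n+p]$, in which $i$ or $-i$ occurs
for every $i\in[n]$. In particular $N_0(p)=1$.

\begin{prop}
For $n\geq 1$, we have $\#\SpDC_{2n}=2N_n(0)=r_n$.
\end{prop}

\begin{proof}
Each word counted by $N_n(0)$ is obtained in exactly one way from a word
$A\in\W_n$, by changing $i$ to $-i$ throughout for some of the $m(A)$ integers
$i$ whose opposite does not occur in $A$. So Propositions~\ref{prop:fold}
and~\ref{prop:code} give
$$\#\SpDC_{2n}=2\sum_{A\in\W_n}2^{m(A)}=2N_n(0).$$

Next, for all $n,p\geq 0$,
\begin{equation}
\label{eq:N}
N_{n+1}(p)=\binom{2p+2}{2}N_n(p+1)-\binom{2p}{2}N_n(p).
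\end{equation}
Indeed, the first term counts the sequences of the definition of $N_{n+1}(p)$
when the condition on $i=n+1$ is dropped, and the second term counts those of
them that avoid both $n+1$ and $-(n+1)$.

We claim that $D_{n+1}(2p-1)=2^{n+2}\,p\,N_n(p)$ for $n\geq 0$ and $p\geq 1$.
This holds for $n=0$ because $D_1(x)=2(x+1)$. If it holds for $n$, then
Formulas~(\ref{eq:D}) and~(\ref{eq:N}) give
\begin{align*}
D_{n+2}(2p-1)
&=2p(2p+1)D_{n+1}(2p+1)-2p(2p-1)D_{n+1}(2p-1)\\
&=2^{n+3}p\,\bigl((p+1)(2p+1)N_n(p+1)-p(2p-1)N_n(p)\bigr)\\
&=2^{n+3}p\,N_{n+1}(p).
\end{align*}
For $n\geq 1$, the claim at $p=1$ gives $r_n=2N_{n-1}(1)$, and
Formula~(\ref{eq:N}) at $p=0$ gives $N_{n-1}(1)=N_n(0)$.
\end{proof}

For example, $N_1(p)=4p+1$, $N_2(1)=49$, $N_2(2)=141$ and
$N_3(1)=6\cdot 141-49=797$, whence $r_4=1594$. Combined with
Theorem~\ref{theo:main} and Proposition~\ref{prop:fold}, this section also
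reproves Formula~(\ref{eq:RZ}).

\begin{thebibliography}{9}

\bibitem{Bigeni}
A.~Bigeni, \emph{Enumerating the symplectic Dellac configurations},
arXiv:1705.03804 (2017).

\bibitem{Bigeni2}
A.~Bigeni, \emph{Combinatorial interpretations of the Kreweras triangle in
terms of subset tuples}, arXiv:1712.01929 (2017).

\bibitem{BF}
A.~Bigeni and E.~Feigin, \emph{Symmetric Dellac configurations},
J. Integer Seq. \textbf{23} (2020), Article 20.4.6.

\bibitem{Dellac}
H.~Dellac, \emph{Problem 1735}, L'Interm\'ediaire des Math\'ematiciens
\textbf{7} (1900), 9--10.

\bibitem{Dumont}
D.~Dumont, \emph{Interpr\'etations combinatoires des nombres de Genocchi},
Duke Math. J. \textbf{41} (1974), 305--318.

\bibitem{FF}
X.~Fang and G.~Fourier, \emph{Torus fixed points in Schubert varieties and
normalized median Genocchi numbers}, S\'em. Lothar. Combin. \textbf{75} (2016),
Article B75f.

\bibitem{Feigin}
E.~Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers},
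Math. Res. Lett. \textbf{18} (2011), 1163--1178.

\bibitem{Hetyei}
G.~Hetyei, \emph{Alternation acyclic tournaments}, arXiv:1704.07245 (2017).

\bibitem{RZ}
A.~Randrianarivony and J.~Zeng, \emph{Une famille de polyn\^omes qui interpole
plusieurs suites classiques de nombres}, Adv. in Appl. Math. \textbf{17}
(1996), 1--26.

\end{thebibliography}

\end{document}
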